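\documentclass[a4paper,twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal rate for regularized conservation laws]{On the optimal convergence rate of a Hamiltonian regularization of scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Guelmame's Hamiltonian regularization of a scalar conservation law at the length scale $\ell>0$. For every smooth convex flux and every initial datum in $H^1(\R)$, we construct global weak solutions and prove that their $L^1(\R)$ distance to the entropy solution at time $t$ is at most $C_0\Lambda\,\ell\,t\,\|u_0'\|_{L^2}^2$. Here $\Lambda$ bounds the second derivative of the flux on an explicit interval, and $C_0$ is an absolute constant. This gives the rate $\ell^{1/p}$ in $L^p(\R)$, which we show to be exact for every datum that produces a shock.

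The rate previously known was $\ell^{1/(2p)}$, for uniformly convex fluxes and one-sided Lipschitz data of bounded variation.
\end{abstract}

\maketitle

{\bf AMS Classification:} 35L65; 35B25; 35L67; 35Q35.

\medskip

{\bf Key words:} Scalar conservation laws; Hamiltonian regularization; entropy solutions; optimal convergence rate; degenerate convex flux.

\tableofcontents

\section{Introduction}

Solutions of the scalar conservation law
\begin{equation}\label{SCL}
u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0,
\end{equation}
lose their continuity when characteristics cross. The usual way of keeping them continuous is to add a small viscous or dispersive term. A regularization that uses neither was found by Clamond and Dutykh \cite{CD} for the Saint-Venant system. Its analogue for the Burgers equation was studied by Guelmame, Junca, Clamond and Pego \cite{GJCP}, and Guelmame \cite{G} extended it to general fluxes in the form
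\begin{equation}\label{rSCL}
u_t+f(u)_x=\ell^2\left[u_{xxt}+f'(u)\,u_{xxx}+2f''(u)\,u_x\,u_{xx}+\half f'''(u)\,u_x^3\right],
\end{equation}
where $\ell>0$. This equation is Hamiltonian, and its smooth solutions keep the energy $\int(u^2+\ell^2u_x^2)\,\ud x$ constant.

For uniformly convex $f$ and $u_0\in H^1(\R)$, global dissipative solutions $u^\ell$ of \eqref{rSCL} are constructed in \cite[Theorem 3.2]{G}. By \cite[Theorem 3.4]{G}, they converge locally to the entropy solution $u$ of \eqref{SCL} as $\ell\to0$, provided that
\begin{equation}\label{old}
f''\geqslant c>0,\qquad f''\leqslant C,\qquad u_0'\in L^1(\R),\qquad u_0'\leqslant M<\infty .
\end{equation}
Under the same four assumptions, Guelmame and Houamed \cite{GH} proved that the solutions of \eqref{rSCL} obtained by vanishing viscosity satisfy
\begin{equation}\label{oldrate}
\|u^\ell-u\|_{L^\infty([0,T],L^p(\R))}=O\big(\ell^{1/(2p)}\big),\qquad 1\leqslant p<\infty .
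\end{equation}
To our knowledge, this is the best estimate in the literature. The convergence itself depends on the precise structure of \eqref{rSCL}: it was recently shown in \cite{GCH} to fail for the closely related Camassa--Holm equation.

In this paper we determine the exact rate, and we remove all four assumptions in \eqref{old}. For every convex $f\in C^4$ and every $u_0\in H^1(\R)$, we obtain global solutions such that
\begin{equation}\label{newrate}
\|u^\ell-u\|_{L^\infty([0,T],L^p(\R))}=O\big(\ell^{1/p}\big),\qquad 1\leqslant p<\infty .
\end{equation}
A lower bound of the same order holds as soon as the characteristics of \eqref{SCL} cross before time $T$.

Following \cite{GH}, and in the spirit of Nessyahu and Tadmor \cite{NT}, we first estimate a primitive $w$ of $u-u^\ell$. This primitive is driven by a nonlocal pressure $\ell^2P$, whose integral is of order $\ell$; this is the origin of \eqref{oldrate}. Our starting point is that the same pressure pushes $u^\ell_x$ down, so that $w+\ell^2u^\ell_x$ does not increase along characteristics. One therefore expects $w$ to be of order $\ell^2$ in the mean. The difficulty is that, without \eqref{old}, no Oleinik inequality is available, and large positive slopes can stretch the regions where $w$ is large. We treat this stretching one level of $u^\ell$ at a time. An upward crossing of a level is compensated by the next downward crossing if the latter lies within distance $\ell$. The remaining upward crossings are compensated by a forcing term added to \eqref{SCL}, which moves its solution by only $O(\ell)$ in $L^1$.

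The results are stated in Section \ref{sec:mr}. Section \ref{sec:unif} contains the a priori estimates, and Section \ref{sec:exist} the construction of solutions for degenerate convex fluxes. The upper bound is proved in Section \ref{sec:zero} and the lower bound in Section \ref{sec:opt}. The classical facts that we use are collected in Appendix \ref{app}.

\section{Main results}\label{sec:mr}

As in \cite{G}, we work with the nonlocal form of \eqref{rSCL},
\begin{equation}\label{rB}
u^\ell_t+\left[f(u^\ell)+\ell^2P\right]_x=0,\qquad
P\eqdef\half\,\mathfrak G\ast\big\{f''(u^\ell)(u^\ell_x)^2\big\},\qquad u^\ell(0,\cdot)=u_0,
\end{equation}
where $\mathfrak G\eqdef(2\ell)^{-1}\exp(-|\cdot|/\ell)$. Throughout, $f\in C^4(\R)$ is convex, $u_0\in H^1(\R)$, and $u$ is the entropy solution of \eqref{SCL}. We write $\xi_\pm=\max\{\pm\xi,0\}$. Integrals without a specified domain are taken in $x$ over $\R$.

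\begin{definition}\label{def}
A function $u^\ell\in L^\infty_{loc}([0,\infty),H^1)\cap \mathrm{Lip}_{loc}([0,\infty),L^2)$ is an admissible solution if it satisfies \eqref{rB} and, for all $t\geqslant0$,
\begin{equation}\label{adm}
\half\int (u^\ell_x(t))_+^2+\int_0^t\!\!\int P\,(u^\ell_x)_+\ \leqslant\ \half\int (u_0')_+^2 .
\end{equation}
\end{definition}

Smooth solutions satisfy \eqref{adm} with equality, so the condition only forbids the creation of energy at infinite positive slopes. The dissipative solutions constructed in \cite{G} and \cite{GH} are admissible (Lemma \ref{lem:adm}). Our first result provides solutions without uniform convexity.

\begin{thm}\label{thm:exist}
For every convex $f\in C^4$, every $u_0\in H^1(\R)$ and every $\ell>0$, the problem \eqref{rB} has a global admissible solution.
\end{thm}

We will see that admissible solutions take their values in the interval
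\[
I_\ell\eqdef\left[\,\inf u_0-\sqrt\ell\,\|(u_0')_+\|_{L^2},\ \sup u_0+\sqrt\ell\,\|(u_0')_+\|_{L^2}\right].
\]
We denote by $\Lambda$ any positive number such that $f''\leqslant\Lambda$ on $I_\ell$. One value of $\Lambda$ serves for all $\ell\leqslant1$. The main result of the paper is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $f\in C^4$ be convex, $u_0\in H^1(\R)$, $\ell>0$, and let $u^\ell$ be any admissible solution of \eqref{rB}. Then, for all $t>0$,
\begin{equation}\label{main1}
\|u^\ell(t)-u(t)\|_{L^1(\R)}\ \leqslant\ C_0\,\Lambda\,\ell\,t\,\|u_0'\|_{L^2}^2 .
\end{equation}
Consequently, for all $p\in[1,\infty)$,
\begin{equation}\label{mainp}
\|u^\ell(t)-u(t)\|_{L^p(\R)}\ \leqslant\ |I_\ell|^{1-1/p}\left(C_0\,\Lambda\,t\,\|u_0'\|_{L^2}^2\right)^{1/p}\ell^{1/p}.
\end{equation}
If moreover $(u_0')_-\in L^1(\R)$, then
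\begin{equation}\label{main2}
\|u^\ell(t)-u(t)\|_{L^1(\R)}\ \leqslant\ C_0\,\ell\left(\|(u_0')_-\|_{L^1}+\Lambda\,t\,\|(u_0')_+\|_{L^2}^2\right).
\end{equation}
\end{thm}

To state the lower bound, we introduce the time at which characteristics start to cross,
\[
T^*\eqdef\sup\left\{t\geqslant0:\ y\mapsto y+t f'(u_0(y))\ \text{is nondecreasing}\right\}.
\]

\begin{thm}\label{thm:opt}
Let $f\in C^4$ be convex and $u_0\in H^1(\R)$, and assume that $f$ is not affine on the range of $u_0$. Then $T^*<\infty$. For every $T>T^*$ there are $c,\ell_0>0$ such that any admissible solution with $\ell\leqslant\ell_0$ satisfies
\[
\sup_{t\in[0,T]}\|u^\ell(t)-u(t)\|_{L^p(\R)}\ \geqslant\ c\,\ell^{1/p},\qquad\forall p\in[1,\infty).
\]
\end{thm}

\begin{rem}\hfill
\begin{itemize}
\item If $f$ is affine on the range of $u_0$, then $u$ itself solves \eqref{rB}. In all other cases the error is exactly of order $\ell^{1/p}$ for $T>T^*$. For a strictly convex flux, this covers every $u_0\neq0$.
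\item Discontinuous data $u_0\in L^2\cap BV$ with $u_0'\leqslant M$ are also considered in \cite{GH}. If \eqref{rB} is started from a mollification of such a datum at scale $\ell$, then \eqref{main2} and the $L^1$ contraction for \eqref{SCL} bound the $L^1$ error by $C\ell\,(1+\Lambda Mt)\,\mathrm{TV}(u_0)$. For arbitrary $u_0\in L^2\cap BV$, mollifying at scale $\sqrt\ell$ gives $O(\sqrt\ell)$. We do not claim that this last rate is optimal.
\item Convexity is used throughout, in particular to have $P\geqslant0$. We do not treat nonconvex fluxes, nor the uniqueness of admissible solutions.
\end{itemize}
\end{rem}

\section{Uniform estimates}\label{sec:unif}

We use the notation
\[
q\eqdef u^\ell_x,\qquad a\eqdef f'(u^\ell),\qquad b\eqdef f''(u^\ell)\geqslant0,
\]
so that $a_x=bq$. The form of $\mathfrak G$ gives
\begin{equation}\label{Pprop}
P\geqslant0,\qquad \ell\,|P_x|\leqslant P,\qquad \int P=\half\int bq^2,\qquad \|P\|_{L^\infty}\leqslant\frac1{2\ell}\int P .
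\end{equation}
Since $P-\ell^2P_{xx}=\half bq^2$, the $x$-derivative of \eqref{rB} is $q_t+[aq]_x=\half bq^2-P$. By Lemma \ref{lem:ren}, every $B\in C^1(\R)$ with bounded derivative satisfies
\begin{equation}\label{ren}
B(q)_t+[aB(q)]_x=b\left(qB(q)-\half q^2B'(q)\right)-PB'(q).
\end{equation}
If also $|B(\xi)|\leqslant C\xi^2$, then $B(q)$ and the right-hand side are integrable in $x$, and \eqref{ren} can be integrated over $[s,t]\times\R$ for any $0\leqslant s\leqslant t$.

\begin{lem}\label{lem:adm}
Let $u^\ell$ solve \eqref{rB} with the regularity of Definition \ref{def}. Assume that $q\leqslant C/t$ and that $u^\ell(t)\to u_0$ in $H^1$ as $t\to0$. Then, for all $L\geqslant0$ and $t\geqslant0$,
\begin{equation}\label{tail}
\half\int(q(t)-L)_+^2+\int_0^t\!\!\int P\,(q-L)_+\leqslant\half\int(u_0'-L)_+^2 .
\end{equation}
In particular, $u^\ell$ is admissible.
\end{lem}

\begin{proof}
For $s>0$, the function $q$ is bounded above on $[s,t]\times\R$. Hence \eqref{ren} applies there to $B(\xi)=\half(\xi-L)_+^2$, for which $\xi B-\half\xi^2B'=-\half L\,\xi\,(\xi-L)_+\leqslant0$. We integrate and let $s\to0$.
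\end{proof}

In the rest of this section, $u^\ell$ is an admissible solution.

\begin{lem}\label{lem:range}
The function $u^\ell$ takes its values in $I_\ell$. In particular $0\leqslant b\leqslant\Lambda$.
\end{lem}

\begin{proof}
Let $k=\sup u_0\geqslant0$ and $g=(u^\ell-k)_+$. Multiplying \eqref{rB} by $g$, we find
\[
\frac{\ud}{\ud t}\,\half\int g^2=\ell^2\int_{\{u^\ell>k\}}Pq\leqslant\ell^2\int Pq_+ .
\]
With \eqref{adm}, this gives $\int(g^2+\ell^2q_+^2)\leqslant\ell^2\|(u_0')_+\|_{L^2}^2$ at all times. Therefore $\sup g^2\leqslant2\int gq_+\leqslant\ell\,\|(u_0')_+\|_{L^2}^2$. The same argument applies to $g=(\inf u_0-u^\ell)_+$, using $g^2(x)=2\int_x^\infty gq$.
\end{proof}

The $L^2$ norm of $q$ is not bounded uniformly in $\ell$, because of the large negative slopes inside shock layers. We therefore use a one-sided version of the truncation in \cite{G}. For $\kappa>0$, let
\[
S_\kappa(\xi)\eqdef\half\xi^2-\half(\xi+\kappa)_-^2,\qquad
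R_\kappa(\xi)\eqdef\xi S_\kappa(\xi)-\half\xi^2S_\kappa'(\xi)=-\tfrac\kappa2\,|\xi|\,(\xi+\kappa)_- .
\]
The function $S_\kappa$ is convex, $S_\kappa/\kappa$ is nonincreasing in $\kappa$, and
\begin{equation}\label{Sid}
S_\kappa'=(\xi+\kappa)_+-\kappa,\qquad
R_\kappa+\tfrac\kappa2\xi^2=\kappa S_\kappa-\tfrac{\kappa^2}2(\xi+\kappa)_-,\qquad
(|\xi|-\kappa)_+\leqslant S_\kappa/\kappa .
\end{equation}

\begin{lem}\label{lem:S}
For all $\kappa>0$ and $t\geqslant0$,
\begin{gather}
\int S_\kappa(q(t))+\int_0^t\!\!\int P\,(q+\kappa)_+\leqslant e^{\Lambda\kappa t}\int S_\kappa(u_0'),\label{Sest}\\
\int_0^t\!\!\int b\,|R_\kappa(q)|\leqslant\half\|u_0'\|_{L^2}^2+\int_0^t\!\!\int Pq_- .\label{Rest}
\end{gather}
\end{lem}

\begin{proof}
We integrate \eqref{ren} with $B=S_\kappa-\half\xi_+^2$ and add \eqref{adm}. This gives
\[
\int S_\kappa(q(t))\leqslant\int S_\kappa(u_0')+\int_0^t\!\!\int\left[\,bR_\kappa(q)-PS_\kappa'(q)\right].
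\]
Since $R_\kappa\leqslant0$ and $-S'_\kappa(\xi)\leqslant\xi_-$, we get \eqref{Rest}. By \eqref{Pprop} and \eqref{Sid},
\[
\int\left[\,bR_\kappa(q)-PS_\kappa'(q)\right]+\int P(q+\kappa)_+=\int b\left(R_\kappa(q)+\tfrac\kappa2q^2\right)\leqslant\Lambda\kappa\int S_\kappa(q),
\]
and Gronwall's lemma gives \eqref{Sest}.
\end{proof}

The next estimate was obtained in \cite{GH} under the assumptions \eqref{old}. We need it only for the lower bound.

\begin{lem}\label{lem:P}
For every $T>0$ there is $C=C(f,u_0,T)$ such that $\int_0^T\!\int bq^2\leqslant C/\ell$ for all $\ell\leqslant1$.
\end{lem}

\begin{proof}
Let $\kappa_0=1/(\Lambda T)$, $A=\frac e2\Lambda T\|u_0'\|_{L^2}^2$ and $\kappa=2\kappa_0+A/\ell$. By \eqref{Sest}, we have $\int S_{\kappa_0}(q)\leqslant\kappa_0A$ on $[0,T]$. Hence $\int S_\kappa(q)\leqslant\kappa A$ and $\int(q+\kappa_0)_-\leqslant A$. From \eqref{Pprop},
\[
\int Pq_-\leqslant\kappa_0\int P+A\|P\|_{L^\infty}\leqslant\frac\kappa2\int P .
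\]
As $\half\xi^2\leqslant S_\kappa+|R_\kappa|/\kappa$, the estimate \eqref{Rest} yields
\[
\int_0^T\!\!\int P=\half\int_0^T\!\!\int bq^2\leqslant\Lambda T\kappa A+\frac{\|u_0'\|_{L^2}^2}{2\kappa}+\half\int_0^T\!\!\int P .
\]
The last term is finite and can be absorbed in the left-hand side.
\end{proof}

\section{Precompactness of the approximated equation}\label{sec:exist}

In this section we prove Theorem \ref{thm:exist}. We fix $\ell>0$ and replace $f$ by the uniformly convex flux $f_n(u)=f(u)+u^2/(2n)$. By \cite[Theorem 3.2]{G}, the corresponding problem \eqref{rB} has a global solution $u_n\in L^\infty(\R^+,H^1)\cap\mathrm{Lip}(\R^+,L^2)$. This solution is right continuous in $H^1$, it satisfies $\partial_xu_n\leqslant2n/t$, and its energy $\int(u_n^2+\ell^2(\partial_xu_n)^2)$ never exceeds the initial one. Thus Section \ref{sec:unif} applies to $u_n$. We write $q_n,a_n,b_n,P_n$ for the associated quantities.

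We pass to the limit by the Young measure method of \cite{XZ,G}. Here the sign of $P$ and the one-sided truncation take the place of the Oleinik inequality. All limits are along subsequences, and $T>0$ is arbitrary.

\step1 By the energy bound, Lemma \ref{lem:range} and \eqref{Pprop}, the sequence $u_n$ is bounded in $L^\infty(\R^+,H^1)\cap\mathrm{Lip}(\R^+,L^2)$, and $P_n$ is bounded in $L^\infty(\R^+,L^1\cap L^\infty)$. Hence $u_n$ converges locally uniformly to a function $u^\ell$ of the same class. Moreover $a_n\to a$ and $b_n\to b$ locally uniformly, and $q_n(t)\rightharpoonup q(t)$ in $L^2$ for every $t$.

We denote by $\overline{g}$ the average of a function $g(\xi)$ against the Young measure generated by $q_n$. It is the weak $L^1_{loc}$ limit of $g(q_n)$ whenever this sequence is locally equi-integrable \cite{Ball}. In particular $\overline\xi=q$. Also, $\overline{\xi^2}\in L^\infty(\R^+,L^1)$.

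By \eqref{tail}, the sequence $(q_n)_+^2$ is equi-integrable on $[0,T]\times\R$. By \eqref{Rest},
\[
\int_0^T\!\!\int_{\{q_n<-2\kappa\}}b_nq_n^2\leqslant C_{T,\ell}/\kappa .
\]
It follows by truncation that, weakly in $L^1_{loc}$,
\begin{equation}\label{wlim}
S_\kappa(q_n)\rightharpoonup\overline{S_\kappa},\qquad
b_nq_n^2\rightharpoonup b\,\overline{\xi^2},\qquad
b_nR_\kappa(q_n)\rightharpoonup b\,\overline{R_\kappa}.
\end{equation}

\step2 Let $\widetilde P=\half\mathfrak G\ast(b\,\overline{\xi^2})\geqslant0$. Take $g\in C^1$ with bounded derivative and $\varphi\in C_c^\infty([0,\infty)\times\R)$. By \eqref{ren}, the functions $\mathfrak G\ast(\varphi g(q_n))$ are uniformly Lipschitz in $(t,x)$. They also decay uniformly as $|x|\to\infty$, so they converge uniformly to $\mathfrak G\ast(\varphi\overline g)$. Therefore
\begin{equation}\label{prod}
\iint\varphi\,P_n\,g(q_n)=\half\iint b_nq_n^2\ \mathfrak G\ast(\varphi g(q_n))\ \longrightarrow\ \iint\varphi\,\widetilde P\,\overline g .
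\end{equation}
By uniform approximation, this also holds for $g=S_\kappa'$ and for $g=\xi_+$.

As in the proof of Lemma \ref{lem:adm}, $q_n$ satisfies \eqref{ren} with $B=S_\kappa$. Using \eqref{wlim} and \eqref{prod}, we obtain
\begin{equation}\label{limeq}
q_t+[aq]_x=\half b\,\overline{\xi^2}-\widetilde P,\qquad
\big[\overline{S_\kappa}\big]_t+\big[a\overline{S_\kappa}\big]_x=b\,\overline{R_\kappa}-\widetilde P\,\overline{S_\kappa'},
\end{equation}
in the weak sense, with initial data $u_0'$ and $S_\kappa(u_0')$.

\step3 We apply Lemma \ref{lem:ren} to the first equation in \eqref{limeq} with $B=S_\kappa-\half(\xi-L)_+^2$, where $L>0$. This function satisfies $-\kappa\leqslant B'\leqslant S'_\kappa$ and $\xi B-\half\xi^2B'\geqslant R_\kappa$. Since $\overline{\xi^2}\geqslant q^2$, letting $L\to\infty$ gives
\[
S_\kappa(q)_t+[aS_\kappa(q)]_x\geqslant bR_\kappa(q)-\tfrac\kappa2\,b\,\big(\overline{\xi^2}-q^2\big)-\widetilde PS_\kappa'(q),
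\]
again with initial datum $S_\kappa(u_0')$. Let $\Delta=\overline{S_\kappa}-S_\kappa(q)\geqslant0$. Subtracting, and using the second identity in \eqref{Sid}, we find
\[
\Delta_t+[a\Delta]_x\leqslant\kappa b\Delta-\tfrac{\kappa^2}2\,b\left(\overline{(\xi+\kappa)_-}-(q+\kappa)_-\right)-\widetilde P\left(\overline{S'_\kappa}-S'_\kappa(q)\right)\leqslant\Lambda\kappa\,\Delta .
\]
The last step is Jensen's inequality for the convex functions $(\xi+\kappa)_-$ and $S_\kappa'$.

Now $\Delta\in L^\infty(\R^+,L^1)$ has zero initial datum and $a$ is bounded, so $\Delta=0$ by Gronwall's lemma. Letting $\kappa\to\infty$, we get $\overline{\xi^2}=q^2$. The Young measure is thus a Dirac mass, $\widetilde P=P$, and $u^\ell$ solves \eqref{rB}. Finally, \eqref{adm} passes to the limit by weak lower semicontinuity and by \eqref{prod} with $g=\xi_+$. \qed

\section{The limiting case \texorpdfstring{$\ell\to0$}{l to 0}}\label{sec:zero}

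This section contains the proof of Theorem \ref{thm:main}.

\subsection{Rescaling and the forced conservation law}

Fix a time $T>0$. The function $\hat u(t,x)=\frac{\Lambda T}{\ell}u^\ell(Tt,\ell x)$ is an admissible solution of \eqref{rB} with parameter $1$ and flux $\hat f(z)=\frac{\Lambda T^2}{\ell^2}f\big(\frac{\ell z}{\Lambda T}\big)$, and $\hat f''\leqslant1$ on the image of $I_\ell$. The entropy solution is rescaled in the same way. We may also modify the flux outside this interval. So we assume from now on that
\[
\ell=1,\qquad t\in[0,1],\qquad f\in C^2(\R),\qquad 0\leqslant f''\leqslant1,\qquad f'\in L^\infty(\R),
\]
and we keep the notation $u^\ell$ for the regularized solution. Writing $S=S_1$, we will prove that
\begin{equation}\label{goal}
\|u^\ell(1)-u(1)\|_{L^1}\leqslant CH,\qquad H\eqdef\int S(u_0').
\end{equation}
In this section, $C$ always denotes an absolute constant. In the original variables, \eqref{goal} reads
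\[
\|u^\ell(T)-u(T)\|_{L^1}\leqslant\frac{C\ell}{\Lambda T}\int S(\Lambda Tu_0').
\]
Since $S(\xi)\leqslant\min\{\xi^2,\,\xi_-+\xi_+^2\}$, this gives \eqref{main1} and \eqref{main2}. The bound \eqref{mainp} then follows from Lemma \ref{lem:range}.

From Lemma \ref{lem:S} we have, for all $t\in[0,1]$,
\begin{equation}\label{H}
\int S(q(t))+\int_0^t\!\!\int P\,(q+1)_+\leqslant eH .
\end{equation}
Let $N(\xi)\eqdef S(\min\{\xi,0\})$. We will use the inequalities
\begin{equation}\label{Nprop}
0\leqslant N(\xi)\leqslant\xi_-,\qquad -1\leqslant N'(\xi)\leqslant0,\qquad 1+N'(\xi)\leqslant(\xi+1)_+,
\end{equation}
and the fact that $N(\xi)$, $\half\xi_+^2$ and $(|\xi|-1)_+$ are all bounded by $S(\xi)$.

For $\sigma\in L^\infty([0,1],W^{2,1}(\R))$, let $u[\sigma]$ be the entropy solution of
\begin{equation}\label{forced}
u[\sigma]_t+\big[f(u[\sigma])+\sigma\big]_x=0,\qquad u[\sigma](0,\cdot)=u_0 .
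\end{equation}
Let $U[\sigma]$ be the Lipschitz function determined by
\[
U[\sigma]_x=u[\sigma],\qquad U[\sigma]_t=-f(u[\sigma])-\sigma,\qquad U[\sigma](0,0)=0 .
\]
Then $u=u[0]$. Also $u^\ell=u[P]$, because $P\in L^\infty([0,1],W^{2,1})$ and the chain rule applies to $u^\ell\in H^1_{loc}$. Given $\sigma\geqslant0$, we set
\begin{equation}\label{notation}
\begin{gathered}
\tilde u\eqdef u[\sigma],\qquad w\eqdef U[\sigma]-U[P],\qquad v\eqdef w_x=\tilde u-u^\ell,\qquad Z\eqdef w-N(q),\\
D\eqdef f(\tilde u)-f(u^\ell)-av=\int_{\tilde u}^{u^\ell}f''(k)\,(k-\tilde u)\,\ud k\ \geqslant0 .
\end{gathered}
\end{equation}
With this notation,
\begin{equation}\label{weq}
w_t+aw_x=P-\sigma-D,\qquad w(0,\cdot)=0 .
\end{equation}
By Lemma \ref{lem:forced}(a), the functions $v$, $D$ and $w$ are bounded in $L^1\cap L^\infty(\R)$, uniformly for $t\in[0,1]$.

\begin{lem}\label{lem:Z}
Assume that $\sigma\geqslant0$ and that $\sigma=0$ a.e.\ on $\{w<0\}$. Then $w\geqslant0$. Moreover, if $\theta\in C^1([0,\infty))$ satisfies $\theta(0)=0$ and $0\leqslant\theta'\leqslant1$, then for all $t\in[0,1]$,
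\begin{equation}\label{Zineq}
\int\theta(Z_+(t))+\int_0^t\!\!\int_{\{Z>0\}}\theta'(Z)\,(\sigma+D)\ \leqslant\ eH+\int_0^t\!\!\int bq\,\theta(Z_+).
\end{equation}
\end{lem}

\begin{proof}
Let $W=\max\{U[\sigma],U[P]\}$. Almost everywhere, $W_t+f(W_x)$ equals $-\sigma$ on $\{w\geqslant0\}$, and it equals $-P\leqslant0=-\sigma$ on $\{w<0\}$. Lemma \ref{lem:forced}(b) gives $W\leqslant U[\sigma]$, that is, $w\geqslant0$.

Let $q^\varepsilon$ and $r_\varepsilon$ be as in Lemma \ref{lem:ren}, so that $q^\varepsilon_t+aq^\varepsilon_x=-\half bq^2-P+r_\varepsilon$. The function $Z^\varepsilon=w-N(q^\varepsilon)$ is Lipschitz and $Z^\varepsilon(0,\cdot)\leqslant0$. By \eqref{weq} and \eqref{Nprop},
\[
Z^\varepsilon_t+aZ^\varepsilon_x+\sigma+D=\big(1+N'(q^\varepsilon)\big)P+N'(q^\varepsilon)\big(\half bq^2-r_\varepsilon\big)\leqslant P(q^\varepsilon+1)_++|r_\varepsilon| .
\]
Hence
\[
\theta(Z_+^\varepsilon)_t+[a\,\theta(Z_+^\varepsilon)]_x+\one_{Z^\varepsilon>0}\,\theta'(Z^\varepsilon)(\sigma+D)\leqslant P(q^\varepsilon+1)_++|r_\varepsilon|+bq\,\theta(Z_+^\varepsilon).
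\]
We multiply by a spatial cut-off and integrate over $[0,t]\times\R$. We let $\varepsilon\to0$, using Fatou's lemma for the third term. The cut-off can then be removed, because $0\leqslant\theta(Z_+)\leqslant w$. Together with \eqref{H}, this proves \eqref{Zineq}.
\end{proof}

\subsection{The stretching term}

We now bound the last integral in \eqref{Zineq} when $\theta(z)=z$. In this subsection $\sigma$ is as in Lemma \ref{lem:Z}, and the time is fixed and omitted.

By Lemma \ref{lem:forced}(c), the distribution $\tilde u_x$ is a Radon measure. We introduce the finite nonnegative measures
\[
\nu\eqdef(\tilde u_x-1)_++(q+1)_-\,\ud x,\qquad \mu\eqdef\nu+w\,\ud x,
\]
and the function $m(x)\eqdef\mu([x-2,x+2])$, which satisfies $\int m=4\mu(\R)$. We fix once and for all a nonnegative $j\in C_c^\infty((0,1))$ with $\int j=1$.

\begin{lem}\label{lem:point}
For all $x\in\R$,
\begin{equation}\label{point}
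\|v\|_{L^\infty(x,x+1)}\leqslant2+Cm(x),\qquad w(x)\leqslant2+Cm(x).
\end{equation}
\end{lem}

\begin{proof}
We have $v_x=\tilde u_x-q\leqslant2+\nu$. Thus, for a.e.\ $z\in\R$ and $r\in(0,1)$, both $v(z)-v(z-r)$ and $v(z+r)-v(z)$ are at most $2+\nu([z-1,z+1])$. We average against $j(r)\,\ud r$. Since $v=w_x$ and $w\geqslant0$,
\[
\left|\int j(r)\,v(z\pm r)\,\ud r\right|=\left|\int j'(r)\,w(z\pm r)\,\ud r\right|\leqslant C\int_{z-1}^{z+1}w .
\]
So $|v(z)|\leqslant2+C\mu([z-1,z+1])$, which gives the first bound. The second follows from $w(x)\leqslant\int_x^{x+1}w+\|v\|_{L^\infty(x,x+1)}$.
\end{proof}

The next lemma is the central step of the proof. Define
\[
\mathcal U\eqdef\left\{y\in\R:\ u^\ell\geqslant u^\ell(y)\ \text{on }[y,y+1]\right\},\qquad
\underline w(y)\eqdef\min_{[y,y+1]}w .
\]

\begin{lem}\label{lem:cross}
We have
\begin{equation}\label{cross}
\int bq\,Z_+\ \leqslant\ \int_{\{Z>0\}}D+\int_{\mathcal U}bq_+\,\underline w+C\left(\int Pq_++\int q_+^2+\mu(\R)\right).
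\end{equation}
\end{lem}

\begin{proof}
Let
\[
h(y)\eqdef\int_y^{y+1}q_+,\qquad \hat h(y)\eqdef\int_{y-1}^{y+1}q_+\ \geqslant h(y).
\]
Young's inequality and the bound $P(z)\geqslant\frac1{4e}\int_{z-1}^{z+1}bq^2$ give
\begin{equation}\label{hest}
\|h\|_{L^2}\leqslant\|q_+\|_{L^2},\qquad \int bq^2\,\hat h\leqslant4e\int Pq_+ .
\end{equation}
Since $Z_+\leqslant w$ and $b\leqslant1$,
\begin{equation}\label{split}
\int bqZ_+\leqslant\int_{\{h\leqslant1\}}q_+w+\int_{\{h>1\}}bq_+w-\int bq_-Z_+ .
\end{equation}

\step1 We first treat the set $\{h\leqslant1\}$. If a closed interval $J$ of length one meets this closed set, and $y_0$ is the smallest point of the intersection, then $\int_{J\cap\{h\leqslant1\}}q_+\leqslant h(y_0)\leqslant1$. By Fubini's theorem, $\int_{\{h\leqslant1\}}q_+m\leqslant4\mu(\R)$. By \eqref{point}, $w\leqslant\min\{w,2\}+Cm$. Also $q_+\min\{w,2\}\leqslant\half q_+^2+w$. Hence
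\begin{equation}\label{smallh}
\int_{\{h\leqslant1\}}q_+w\leqslant\half\int q_+^2+C\mu(\R).
\end{equation}

\step2 Let $k$ be a regular level of $u^\ell$ in the sense of Lemma \ref{lem:level}, and define the finite sets
\[
\Gamma_k^+=\{u^\ell=k,\ q>0,\ h>1\},\qquad \Gamma_k^-=\{u^\ell=k,\ q<0\}.
\]
To each $y\in\Gamma_k^+$ we attach a point $y^*\in[y,y+1]$ as follows.
\begin{itemize}
\item If $y\notin\mathcal U$, then $y^*$ is the first point to the right of $y$ where $u^\ell=k$. It belongs to $\Gamma_k^-$, and $\hat h(y^*)\geqslant h(y)>1$. By \eqref{Nprop},
\begin{equation}\label{case1}
w(y^*)\leqslant Z_+(y^*)+q_-(y^*)\,\hat h(y^*).
\end{equation}
Different points $y$ of this type give different points $y^*$.
\item If $y\in\mathcal U$, then $u^\ell>k$ on $(y,y+1)$, because $k$ is regular. We choose $y^*$ such that
\begin{equation}\label{case2}
w(y^*)=\underline w(y).
\end{equation}
\end{itemize}
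In both cases,
\begin{equation}\label{exc}
0<u^\ell-k\leqslant h(y)\quad\text{on }(y,y^*),\qquad \int_y^{y^*}q_-\leqslant\int_y^{y^*}q_+\leqslant h(y).
\end{equation}
In particular, the intervals $(y,y^*)$, $y\in\Gamma_k^+$, are pairwise disjoint.

\step3 We estimate the drop of $w$ from $y$ to $y^*$. Let $\lambda=h(y)q(y)>0$. Since $w\geqslant0$,
\[
w(y)-w(y^*)\leqslant\lambda+\max\{w(y),\lambda\}-\max\{w(y^*),\lambda\}
=\lambda+\int_y^{y^*}(u^\ell-\tilde u)\,\one_{w>\lambda}.
\]
Where $Z>0$, we use $u^\ell-\tilde u\leqslant h(y)+(k-\tilde u)_+$. Where $Z\leqslant0$ and $w>\lambda$, we have $q_-\geqslant N(q)\geqslant w>\lambda$. By \eqref{exc}, this second part of $(y,y^*)$ has measure at most $h(y)/\lambda=1/q(y)$, and there we use \eqref{point}. We obtain
\begin{equation}\label{drop}
w(y)\leqslant w(y^*)+\int_y^{y^*}(k-\tilde u)_+\one_{Z>0}+E(y),\qquad
E\eqdef h+hq+\frac{2+Cm}{q}.
\end{equation}

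\step4 Summing \eqref{drop} over $\Gamma_k^+$ and using \eqref{case1}--\eqref{exc}, we find
\[
\sum_{\Gamma_k^+}w\ \leqslant\ \sum_{\Gamma_k^-}\big(Z_++q_-\hat h\big)+\sum_{\Gamma_k^+\cap\,\mathcal U}\underline w
+\int_{\{u^\ell>k,\ Z>0\}}(k-\tilde u)_++\sum_{\Gamma_k^+}E .
\]
We multiply by $f''(k)$ and integrate in $k$. The sums become integrals in $x$ by Lemma \ref{lem:level}. For the remaining term, \eqref{notation} gives $\int_{-\infty}^{u^\ell}f''(k)(k-\tilde u)_+\,\ud k\leqslant D$. Thus
\begin{equation}\label{largeh}
\int_{\{h>1\}}bq_+w\leqslant\int bq_-Z_++\int bq^2\hat h+\int_{\mathcal U}bq_+\underline w+\int_{\{Z>0\}}D+\int_{\{h>1,\,q>0\}}bqE .
\end{equation}
The last integral is at most
\[
\int q_+h+\int bq^2\hat h+2\int h^2+C\int m .
\]
Now \eqref{cross} follows from \eqref{hest}, \eqref{split}, \eqref{smallh} and \eqref{largeh}.
\end{proof}

\subsection{Choice of the forcing term}

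The first term on the right of \eqref{cross} also appears on the left of \eqref{Zineq}. We choose $\sigma$ so as to absorb the second one.

\begin{lem}\label{lem:sigma}
There is $\sigma\in L^\infty([0,1],W^{2,1})$, satisfying the assumptions of Lemma \ref{lem:Z}, such that
\begin{equation}\label{sigmaest}
\|u(t)-\tilde u(t)\|_{L^1}+\mu_t(\R)\leqslant CH,\qquad\forall t\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
\step1 Let $X$ be the Banach space of continuous functions $g$ on $[0,1]\times\R$ with finite norm $\sup_t\|g(t)\|_{W^{1,1}}$. For $g\in X$, define
\[
\sigma_g(t,x)\eqdef2\int_{\mathcal U_t}(bq_+)(t,y)\Big(\min_{[y,y+1]}g(t,\cdot)\Big)_+\,j(x-y)\,\ud y\ \geqslant0 .
\]
The set $\{(t,y):y\in\mathcal U_t\}$ is closed, so $\sigma_g$ is measurable. For $\psi\in W^{1,1}(\R)$ we have $\max_{[y,y+1]}|\psi|\leqslant\int_y^{y+1}(|\psi|+|\psi'|)$, and the $L^2(\ud y)$ norm of the right-hand side is at most $\|\psi\|_{W^{1,1}}$. Hence
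\[
\|\sigma_{g_1}(t)-\sigma_{g_2}(t)\|_{W^{2,1}}\leqslant C\|q(t)\|_{L^2}\,\|g_1(t)-g_2(t)\|_{W^{1,1}} .
\]
By Lemma \ref{lem:forced}(a) and the boundedness of $f'$, the map $\Phi(g)=U[\sigma_g]-U[P]$ sends $X$ to $X$ and satisfies
\[
\|\Phi(g_1)(t)-\Phi(g_2)(t)\|_{W^{1,1}}\leqslant K\int_0^t\|g_1(s)-g_2(s)\|_{W^{1,1}}\,\ud s
\]
for some finite $K$, whose size plays no role. An iterate of $\Phi$ is therefore a contraction. Let $w$ be the fixed point and $\sigma=\sigma_w$; this agrees with \eqref{notation}. Since $j$ is supported in $(0,1)$, the function $\sigma$ vanishes wherever $w<0$. So Lemma \ref{lem:Z} applies, and $w\geqslant0$.

\step2 At each time,
\begin{equation}\label{sig1}
\int\sigma=2\int_{\mathcal U}bq_+\underline w,\qquad \|\sigma_x\|_{L^1}+\|\sigma_{xx}\|_{L^1}\leqslant C\int\sigma .
\end{equation}
Only the part of $\sigma$ carried by $\{Z>0\}$ appears in \eqref{Zineq}, so we check that the rest is small. Let $y\in\mathcal U$. Then $\int_y^{y+1}q_-\leqslant h(y)$. Moreover, $\underline w(y)\leqslant w(x)\leqslant q_-(x)$ at the points $x\in[y,y+1]$ where $Z\leqslant0$. Therefore
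\begin{equation}\label{sig2}
\int_{\{Z\leqslant0\}}\sigma\leqslant2\|j\|_{L^\infty}\int q_+h\leqslant C\int q_+^2 .
\end{equation}

\step3 Let $\Sigma(t)=\int_0^t\!\int\sigma$. We insert \eqref{cross} in \eqref{Zineq} with $\theta(z)=z$. The integrals of $D$ are finite and cancel. By \eqref{H}, \eqref{sig1} and \eqref{sig2}, what remains is
\[
\int Z_+(t)+\half\Sigma(t)\leqslant CH+C\int_0^t\mu_s(\R)\,\ud s .
\]
On the other hand, $w\leqslant Z_++N(q)$. So Lemma \ref{lem:forced}(c), \eqref{H} and \eqref{sig1} give
\[
\mu_t(\R)\leqslant\int Z_+(t)+CH+C\,\Sigma(t).
\]
By Gronwall's lemma, $\mu_t(\R)+\Sigma(t)\leqslant CH$ on $[0,1]$. Finally, $\|u(t)-\tilde u(t)\|_{L^1}\leqslant C\,\Sigma(t)$ by Lemma \ref{lem:forced}(a) and \eqref{sig1}.
\end{proof}

\subsection{The global estimate}

The bounds \eqref{point} and \eqref{sigmaest} do not yet imply \eqref{goal}, because the constant $2$ in \eqref{point} is not integrable on $\R$. We complete them with an estimate for the region where the primitive of the error is small. Let $w^0$, $v^0=u-u^\ell$ and $Z^0$ be the quantities \eqref{notation} for $\sigma=0$. By Lemma \ref{lem:Z}, $w^0\geqslant0$.

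\begin{lem}\label{lem:small}
For all $t\in[0,1]$,
\[
\int\big(1-e^{-w^0(t)}\big)+\int e^{-w^0(t)}\,|v^0(t)|\leqslant CH .
\]
\end{lem}

\begin{proof}
Let $\theta(z)=1-e^{-z}$. Since $bq\,\theta(Z_+^0)\leqslant\theta(Z_+^0)+(q-1)_+$, the estimates \eqref{Zineq}, \eqref{H} and Gronwall's lemma give $\int\theta(Z^0_+)\leqslant CH$. As $\theta(w^0)\leqslant\theta(Z^0_+)+N(q)$, we get
\begin{equation}\label{theta}
\int\theta(w^0(t))\leqslant CH,\qquad t\in[0,1].
\end{equation}

Let $F=f(u)-f(u^\ell)$, so that $w^0_t=P-F$. By Lemma \ref{lem:forced}(a) and \eqref{Pprop},
\[
|v^0|_t+\left[\mathrm{sign}(v^0)F\right]_x\leqslant|P_x|\leqslant P .
\]
We test this with the bounded Lipschitz function $\varphi=e^{-w^0}$, which satisfies
\[
|v^0|\,\varphi_t+\mathrm{sign}(v^0)F\,\varphi_x=-\varphi\,|v^0|\,P\leqslant0 .
\]
This gives $\int e^{-w^0(t)}|v^0(t)|\leqslant\int_0^t\!\int e^{-w^0}P$.

By convexity $F\leqslant f'(u)v^0$, hence $e^{-w^0}P\leqslant\theta(w^0)_t+f'(u)\,\theta(w^0)_x$. Since $0\leqslant f''\leqslant1$, we have $-[f'(u)]_x\leqslant1+(u_x+1)_-$ as measures. An integration by parts then yields
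\[
\int_0^t\!\!\int e^{-w^0}P\leqslant\int\theta(w^0(t))+\int_0^t\left[\int\theta(w^0)+(u_x+1)_-(\R)\right]\ud s .
\]
By \eqref{theta} and Lemma \ref{lem:forced}(c), the right-hand side is at most $CH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tilde u$, $v$ and $m$ correspond to the forcing term of Lemma \ref{lem:sigma}. Since $v^0=(u-\tilde u)+v$, Lemma \ref{lem:point} gives, at $t=1$ and for every $x$,
\[
\int_x^{x+1}|v^0|\leqslant\int_x^{x+1}\left[e^{-w^0}|v^0|+|u-\tilde u|+2\big(1-e^{-w^0}\big)\right]+Cm(x).
\]
We integrate in $x$ and apply Lemmas \ref{lem:sigma} and \ref{lem:small}. This proves \eqref{goal}, and with it the theorem.
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

We return to the original variables and prove Theorem \ref{thm:opt}. The idea is that $u$ has jumps, while Lemma \ref{lem:P} forces $u^\ell$ to spread them over a length of order $\ell$.

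\step1 The function $f'(u_0)$ is not constant and has the same limit at $\pm\infty$. It is therefore not nondecreasing, and $T^*<\infty$. We claim that the $BV_{loc}$ function $f'(u(t,\cdot))$ has a jump for every $t>T^*$. The argument is classical; see \cite{GCH} for the Burgers flux.

Modify $f$ outside the range of $u_0$ so that it is convex and superlinear, and let $f^*$ be its Legendre transform. By the Hopf--Lax formula, $u(t,\cdot)$ is the derivative of
\[
x\mapsto\min_y\left\{\int_0^yu_0+t f^*\Big(\frac{x-y}t\Big)\right\}.
\]
Let $x$ be a point of differentiability and $y$ a minimizer. Varying $y$, and then $x$, shows that both $u_0(y)$ and $u(t,x)$ are subgradients of $f^*$ at $(x-y)/t$. Thus $f'(u_0(y))=f'(u(t,x))=(x-y)/t$. Setting
\[
Y(x)=x-tf'(u(t,x)),\qquad \Xi(y)=y+tf'(u_0(y)),
\]
we get $\Xi(Y(x))=x$ for a.e.\ $x$. If $f'(u(t,\cdot))$ had no jump, $Y$ would be continuous and this identity would hold everywhere. Then $Y$ would be injective with $Y(x)-x$ bounded, hence an increasing homeomorphism of $\R$. So $\Xi=Y^{-1}$ would be increasing, which contradicts $t>T^*$.

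\step2 Let $\Psi'=\sqrt{f''}$. A jump of $f'(u)$ is also a jump of $\Psi(u)$. For $n\geqslant1$, let $\mathcal T_n$ be the set of $t\in(T^*,T)$ for which there is a point $x_t$ with
\[
\left|\Psi(u(t,x_t+y))-\Psi(u(t,x_t-y))\right|\geqslant1/n\qquad\text{for a.e. }y\in(0,1/n).
\]
By Step 1, these sets cover $(T^*,T)$. We fix $n$ such that $\mathcal T_n$ has positive outer measure.

By Lemma \ref{lem:P}, $\int_0^T\|\Psi(u^\ell)_x\|_{L^2}^2\,\ud t\leqslant C/\ell$ for $\ell\leqslant1$. Chebyshev's inequality then provides $A\geqslant1$, independent of $\ell$, and a time $t\in\mathcal T_n$ such that $\|\Psi(u^\ell(t))_x\|_{L^2}^2\leqslant A/\ell$. Let $r=1/(8An^2)$. For $0<y<r\ell$,
\[
\left|\Psi(u^\ell(t,x_t+y))-\Psi(u^\ell(t,x_t-y))\right|\leqslant\sqrt{2yA/\ell}\leqslant\frac1{2n}.
\]
Since $\Psi$ is $\sqrt\Lambda$-Lipschitz on $I_\ell$, for a.e.\ such $y$ we have $|u^\ell-u|\geqslant1/(4n\sqrt\Lambda)$ at one at least of the points $(t,x_t\pm y)$. Hence
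\[
\|u^\ell(t)-u(t)\|_{L^p}\geqslant\frac{(r\ell)^{1/p}}{4n\sqrt\Lambda}\geqslant\frac{r}{4n\sqrt\Lambda}\,\ell^{1/p},
\]
which is the desired bound. \qed

\appendix
\section{Some classical lemmas}\label{app}

The first statement is the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, together with its usual consequence.

\begin{lem}\label{lem:ren}
Let $a$ be bounded with $a_x\in L^\infty([0,T],L^2)$, and let $q\in L^\infty([0,T],L^2)\cap\mathrm{Lip}([0,T],H^{-1})$ satisfy $q_t+[aq]_x=g\in L^1_{loc}([0,T]\times\R)$. Then the spatial mollification $q^\varepsilon$ of $q$ is Lipschitz, and
\[
q^\varepsilon_t+aq^\varepsilon_x=g-a_xq+r_\varepsilon,\qquad r_\varepsilon\to0\ \text{ in }L^1_{loc}([0,T]\times\R).
\]
Consequently, for $B\in C^1$ with bounded derivative,
\[
B(q)_t+[aB(q)]_x=gB'(q)+a_x\left(B(q)-qB'(q)\right).
\]
\end{lem}

Since $q^\varepsilon(t)\to q(t)$ in $L^2$ for every $t$, the last identity can be tested between any two times of $[0,T]$.

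The second statement combines the area formula with the one-dimensional Sard and Luzin properties of absolutely continuous functions; see \cite[Chapter 3]{Leoni}.

\begin{lem}\label{lem:level}
Let $\psi\in H^1(\R)$. Almost every $k\in\R$ is a regular level, meaning that $\{\psi=k\}$ is finite and $\psi$ has a nonzero derivative at each of its points. Moreover, for every Borel function $g\geqslant0$,
\[
\int g\,|\psi'|\,\ud x=\int\sum_{\psi(x)=k}g(x)\,\ud k .
\]
\end{lem}

The last statement concerns the forced equation \eqref{forced}.

\begin{lem}\label{lem:forced}
Let $f\in C^2$ with $0\leqslant f''\leqslant1$ and $f'$ bounded, and let $u_0\in H^1(\R)$. For every $\sigma\in L^\infty([0,1],W^{2,1})$, the problem \eqref{forced} has a unique bounded entropy solution $u[\sigma]\in C([0,1],L^1_{loc})$, and the following hold.
\begin{itemize}
\item[(a)] If $u_i=u[\sigma_i]$, then
\[
|u_1-u_2|_t+\left[\mathrm{sign}(u_1-u_2)\big(f(u_1)-f(u_2)\big)\right]_x\leqslant|(\sigma_1-\sigma_2)_x|,
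\]
and $\|u_1(t)-u_2(t)\|_{L^1}\leqslant\int_0^t\|(\sigma_1-\sigma_2)_x\|_{L^1}\,\ud s$.
\item[(b)] If $W$ is Lipschitz, $W(0,\cdot)=U[\sigma](0,\cdot)$ and $W_t+f(W_x)\leqslant-\sigma$ a.e., then $W\leqslant U[\sigma]$.
\item[(c)] For every $t\in[0,1]$, the distribution $u[\sigma]_x(t)$ is a Radon measure. With $H=\int S_1(u_0')$,
\[
\big(u[\sigma]_x(t)-1\big)_+(\R)\leqslant H+\int_0^t\|\sigma_{xx}\|_{L^1}\,\ud s,\qquad
\big(u[0]_x(t)+1\big)_-(\R)\leqslant eH .
\]
\end{itemize}
\end{lem}

\begin{proof}
Existence, uniqueness and (a) belong to Kruzhkov's theory \cite{K,Daf}; forcing terms that are only measurable in time are reached by density, using (a). The solution is the $L^1_{loc}$ limit of the solutions $u^\varepsilon$ of the equation with viscosity $\varepsilon u_{xx}^\varepsilon$.

For (b), mollify $W$ in $x$ at scale $\sqrt\varepsilon$. By Jensen's inequality, the result $W^\varepsilon$ satisfies
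\[
W^\varepsilon_t+f(W^\varepsilon_x)-\varepsilon W^\varepsilon_{xx}\leqslant-\sigma+O(\sqrt\varepsilon).
\]
We compare $W^\varepsilon$ with the primitive of $u^\varepsilon$ by the parabolic maximum principle, and we let $\varepsilon\to0$.

For (c), it suffices by lower semicontinuity to treat $u^\varepsilon$ with smooth data. For convex $B$, the function $p=u^\varepsilon_x$ satisfies
\[
B(p)_t+[f'(u^\varepsilon)B(p)]_x-\varepsilon B(p)_{xx}\leqslant f''(u^\varepsilon)\,p\left(B(p)-pB'(p)\right)-\sigma_{xx}B'(p).
\]
For $B=(p-1)_+\leqslant S_1$, we have $p(B-pB')\leqslant0$ and $|B'|\leqslant1$, which gives the first bound. For $\sigma=0$ and $B=S_1$, we have $p(B-pB')\leqslant B$. Gronwall's lemma and $(p+1)_-\leqslant S_1(p)$ give the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, A version of the fundamental theorem for Young measures, in \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

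\bibitem{CD} D. Clamond and D. Dutykh, Non-dispersive conservative regularisation of nonlinear shallow water (and isentropic Euler equations), \emph{Commun. Nonlinear Sci. Numer. Simul.} 55 (2018), 237--247.

\bibitem{Daf} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{G} B. Guelmame, On a Hamiltonian regularization of scalar conservation laws, \emph{Discrete Contin. Dyn. Syst.} (2024); arXiv:2403.02218.

\bibitem{GCH} B. Guelmame, On the singular limit of the Camassa--Holm equation, arXiv:2609.08227.

\bibitem{GH} B. Guelmame and H. Houamed, Convergence rate for a regularized scalar conservation law, \emph{Z. Angew. Math. Phys.} (2024); arXiv:2403.03794.

\bibitem{GJCP} B. Guelmame, S. Junca, D. Clamond and R.~L. Pego, Global weak solutions of a Hamiltonian regularised Burgers equation, \emph{J. Dynam. Differential Equations} (2024); arXiv:2402.15545.

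\bibitem{K} S.~N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{Leoni} G. Leoni, \emph{A First Course in Sobolev Spaces}, American Mathematical Society, 2009.

\bibitem{NT} H. Nessyahu and E. Tadmor, The convergence rate of approximate solutions for nonlinear scalar conservation laws, \emph{SIAM J. Numer. Anal.} 29 (1992), 1505--1519.

\bibitem{XZ} Z. Xin and P. Zhang, On the weak solutions to a shallow water equation, \emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\end{thebibliography}

\end{document}
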